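# Invariant subalgebra rigidity without freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be the trace-preserving conditional expectation onto a conjugation-invariant von Neumann subalgebra of $L(\Gamma)$. We observe that $E(g)E(h)$ commutes with $gh$ for all $g,h\in\Gamma$. Computing one Fourier coefficient of this product then proves the theorem of Amrutam and Jiang that, for a torsion-free non-amenable hyperbolic group, every invariant subalgebra comes from a normal subgroup. Hyperbolicity is used only to know that centralizers of nontrivial elements are cyclic. The same argument proves their theorems on groups with positive first $L^2$-Betti number and on direct products.

## 1. Introduction

Groups are countable and discrete, and subalgebras are unital. A group $\Gamma$ has the *invariant subalgebra rigidity* (ISR) property if every von Neumann subalgebra of $L(\Gamma)$ invariant under conjugation by $\Gamma$ equals $L(\Lambda)$ for some normal subgroup $\Lambda$. Following work of Chifan–Das [CD] and Kalantar–Panagopoulos [KP], Amrutam and Jiang introduced this property and proved the following.

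**Theorem A** ([AJ, Theorems 1.2–1.4]). *The following groups have the ISR property:*

*(a) torsion-free non-amenable hyperbolic groups;*

*(b) torsion-free groups with $\beta_1^{(2)}(\Gamma)>0$ that satisfy condition $(*)$: every nonzero element of $\mathbb Z\Gamma$ acts injectively on $\ell^2\Gamma$;*

*(c) finite direct products of groups as in (a) or (b).*

### Earlier proofs

The proof of (a) in [AJ] uses property $P_{\rm nai}$ to make a root of $g$ free from one of its conjugates. It then expands both sides of $E(gE(h))=E(g)E(h)$, controls the support of each term, and solves an equation in a free group. Part (b) needs a second word argument, together with a freeness theorem of Peterson and Thom, which is where $(*)$ enters. Part (c) needs an induction and a further lemma.

Stronger theorems have since been proved.

- Chifan, Das and Sun [CDS] treated all icc acylindrically hyperbolic groups, using a structure theorem for invariant subfactors and the geometry of hyperbolically embedded subgroups. They also removed $(*)$, by deformation/rigidity methods.
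- Amrutam [A] proved a relative version for torsion-free acylindrically hyperbolic groups, using averaging and ping-pong.
- Amrutam, Klisse and Pagliero [AKP] treated all nontrivial mixed-identity-free groups and their finite products. They embed $L(\Gamma*\mathbb Z)$ in a tracial ultrapower and prove an extraction theorem for Fourier coefficients in free products.
- Amrutam, Glasner, Hartman and Jiang [AGHJ] proved rigidity of invariant random subalgebras for the same groups. They use positive definite functions on $\Gamma\times\Gamma$, recurrence, and the geometry of acylindrical actions.

### What is new

The contribution of this note is a simpler proof. Each route to (a) listed above goes through free subgroups, asymptotic freeness, or further hyperbolic geometry. We replace all of this by one identity, which holds in every group and has a two-line proof:

$$E(g)E(h)\ \text{ commutes with }\ gh .$$

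To my knowledge, this identity has not been used for this problem before.

Recall that a subgroup $A\le\Gamma$ is *malnormal* if $A\cap sAs^{-1}=\{e\}$ for all $s\notin A$. The argument proves the following statement, which contains all three parts of Theorem A and does not need $(*)$.

**Theorem B.** *Let $\Gamma$ be a torsion-free group in which every element lies in a proper malnormal subgroup. Then $\Gamma$ has the ISR property. So does every finite or countable direct sum of such groups.*

Sections 2 and 3 contain the whole proof of Theorem A(a). Section 4 adds (b) and (c). Section 5, which is not needed for Theorems A and B, shows that the identity also handles groups with torsion.

The plan of proving $E(g)\in\mathbb Cg$ by multiplying $E(g)$ by a conjugate comes from [AJ]. The identity is a relative of the known fact that $g^{-1}E(g)$ commutes with the invariant subalgebra (compare [CD, CDS]). Facts (1)–(3) below are standard: (2) is used in [JZ], and (3) goes back to Dixmier [D].

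## 2. The identity and one Fourier coefficient

In this section $\Gamma$ is any group. We identify its elements with the canonical unitaries in $L(\Gamma)$ and write $\tau$ for the trace. An element $x\in L(\Gamma)$ is determined by its Fourier coefficients $\hat x(t)=\tau(xt^{-1})$, which are square-summable. Products correspond to convolutions. Put $\operatorname{supp}x=\{t:\hat x(t)\ne0\}$.

Let $M\subseteq L(\Gamma)$ be an invariant von Neumann subalgebra, and let $E$ be the trace-preserving conditional expectation onto $M$. It is a normal $M$-bimodule map, and it is the orthogonal projection onto $M$ for the inner product given by $\tau$. Conjugation by $s\in\Gamma$ preserves both $M$ and this inner product, so

$$sE(z)s^{-1}=E(szs^{-1})\qquad(z\in L(\Gamma)).\tag{1}$$

In particular, $E(g)$ commutes with every group element that commutes with $g$. Since $E$ is an orthogonal projection,

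$$\widehat{E(g)}(g)=\langle E(g),g\rangle=\|E(g)\|_2^2 .\tag{2}$$

For $\gamma\in\Gamma$, let

$$V(\gamma)=\{t\in\Gamma:\ t\text{ commutes with }\gamma^k\text{ for some }k\ge1\}.$$

This is a subgroup containing $\gamma$, and

$$\text{if }w\in L(\Gamma)\text{ commutes with }\gamma,\text{ then }\operatorname{supp}w\subseteq V(\gamma).\tag{3}$$

Indeed, $\hat w$ is square-summable and constant on the orbits of conjugation by $\gamma$, so it vanishes on the infinite orbits.

**Lemma 1.** *For all $g,h\in\Gamma$, the element $E(g)E(h)$ commutes with $gh$.*

*Proof.* Put $x=E(g)$ and $y=E(h)$. By bimodularity and (1),

$$h(xy)h^{-1}=hE(xh)h^{-1}=E(hx)=yx .$$

Exchanging the roles of $g$ and $h$ gives $g(yx)g^{-1}=xy$. Hence conjugation by $gh$ fixes $xy$. ∎

**Lemma 2.** *Let $h$ be a conjugate of $g$. Suppose that $E(g)$ is supported in a subgroup $A$ with*

$$A\cap V(h)=A\cap V(gh)=\{e\}.$$

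*Then $E(g)=0$ or $g\in M$.*

*Proof.* Suppose that $x=E(g)\neq0$. Then $y=E(h)\ne0$ by (1). By (2), $g\in\operatorname{supp}x\subseteq A$ and $\hat y(h)\ne0$. By (3), $\operatorname{supp}y\subseteq V(h)$.

Let $a\in\operatorname{supp}x$. Then

$$\widehat{xy}(ah)=\sum_{b\in\Gamma}\hat x(ab^{-1})\,\hat y(bh)=\hat x(a)\,\hat y(h)\neq0,$$

because a nonzero term must have $b\in A\cap V(h)=\{e\}$. Lemma 1 and (3) now give $ah\in V(gh)$. Therefore

$$ag^{-1}=(ah)(gh)^{-1}\in A\cap V(gh)=\{e\}.$$

So $x\in M$ is a nonzero multiple of $g$. ∎

To prove ISR, it suffices to obtain the conclusion of Lemma 2 for every $g\neq e$. Indeed, $\Lambda=\Gamma\cap M$ is a normal subgroup with $L(\Lambda)\subseteq M$. If $E(g)=0$ for all $g\notin\Lambda$, then $M=E(L(\Gamma))\subseteq L(\Lambda)$, since $E$ is normal.

## 3. Malnormal subgroups and hyperbolic groups

Let $A$ be a malnormal subgroup of a torsion-free group. If two nontrivial elements commute and one lies in $A$, then so does the other. Thus, if $t,\gamma\ne e$ and $t$ commutes with $\gamma^k$ for some $k\geq1$, then $t\in A\iff\gamma^k\in A\iff\gamma\in A$. In other words,

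$$V(\gamma)\subseteq A\ \text{ if }\gamma\in A\setminus\{e\},\qquad V(\gamma)\cap A=\{e\}\ \text{ if }\gamma\notin A.\tag{4}$$

**Proof of Theorem B for one group.** Let $g\ne e$ lie in a proper malnormal subgroup $A$. By (3) and (4), $E(g)$ is supported in $A$. Choose any $s\notin A$ and put $h=sgs^{-1}$. Then $h\notin A$ by malnormality, and hence $gh\notin A$. By (4), Lemma 2 applies. ∎

**Proof of Theorem A(a).** In a torsion-free hyperbolic group, the centralizer $A=C(g)$ of any $g\ne e$ is infinite cyclic [BH, pp. 462–463]. It is proper because $\Gamma$ is non-amenable.

It is also malnormal, for the following well-known reason. Since centralizers of nontrivial elements are abelian, $C(a)=A$ for all $a\in A\setminus\{e\}$. If $a$ and $sas^{-1}$ both lie in $A\setminus\{e\}$, then $sAs^{-1}=C(sas^{-1})=A$. As $\operatorname{Aut}(\mathbb Z)$ has order two, $s^2\in C(g)=A$. So either $s=e$ or $s\in C(s^2)=A$.

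Thus Theorem B applies. ∎

This proof works for every non-cyclic torsion-free group whose nontrivial elements have cyclic centralizers. That includes Ol'shanskii's torsion-free simple groups with all proper subgroups cyclic [O], which contain no non-abelian free subgroup.

## 4. Betti numbers and products

**Proof of Theorem A(b), without $(*)$.** By [PT, Theorem 4.1], every countable torsion-free group is a union of malnormal subgroups with vanishing first $L^2$-Betti number. This part of that theorem does not assume $(*)$. If $\beta_1^{(2)}(\Gamma)>0$, these subgroups are proper, so Theorem B applies. ∎

The consequence of [PT] that we use has a short proof, which we recall. The von Neumann dimension of $H^1(\Gamma,\ell^2\Gamma)$ is $\beta_1^{(2)}(\Gamma)$ [PT, §2]. Since $\Gamma$ is infinite, the right $L(\Gamma)$-module of cocycles $c:\Gamma\to\ell^2\Gamma$ has dimension $1+\beta_1^{(2)}(\Gamma)>1$. Given $g$, the module map $c\mapsto c(g)\in\ell^2\Gamma$ therefore kills some $c\ne0$. The zero set $A$ of $c$ is a proper subgroup containing $g$. If $as=sa'$ with $a,a'\in A\setminus\{e\}$, then

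$$a\cdot c(s)=c(as)=c(sa')=c(s).$$

As $a$ has infinite order and $c(s)\in\ell^2\Gamma$, this forces $c(s)=0$. So $A$ is malnormal.

**Proof of Theorem B for direct sums, and hence of Theorem A(c).** Let $\Gamma=\bigoplus_i\Gamma_i$ and $g=(g_i)\in\Gamma$. For each $i$ we choose $A_i\le\Gamma_i$ and $h_i\in\Gamma_i$ as follows.

- If $g_i\ne e$, take a proper malnormal subgroup $A_i\ni g_i$ and a conjugate $h_i\notin A_i$ of $g_i$.
- If $g_i=e$, take $A_i=\{e\}$ and $h_i=e$.

Put $A=\bigoplus_iA_i$ and $h=(h_i)$, which is a conjugate of $g$. If $t\in V(\gamma)$, then $t_i\in V(\gamma_i)$ in $\Gamma_i$ for every $i$. So (4) gives $A\cap V(h)=A\cap V(gh)=\{e\}$.

It remains to check that every $t\in\operatorname{supp}E(g)$ lies in $A$. If $g_i\ne e$, then $t_i\in V(g_i)\subseteq A_i$ by (3) and (4). If $g_i=e$, then $E(g)$ commutes with $\Gamma_i$, so $t_i\in V(\gamma)$ for every $\gamma\in\Gamma_i$. Take one nontrivial $\gamma$ inside a proper malnormal subgroup of $\Gamma_i$, and another outside that subgroup. Then (4) gives $t_i=e$.

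Thus Lemma 2 applies. ∎

## 5. A complement: groups with torsion

A nontrivial countable group $\Gamma$ is *mixed-identity-free* if and only if it contains a sequence $(s_k)$ such that every nontrivial word $W\in\Gamma*\langle t\rangle$ satisfies $W(s_k)\ne e$ for all large $k$ [HO, §5]. All acylindrically hyperbolic groups without nontrivial finite normal subgroups have this property [HO]. Lemma 1 gives a proof of the following known result that uses no ultrapowers.

**Proposition 3** ([AKP]). *Nontrivial mixed-identity-free groups have the ISR property.*

*Proof.* Let $g\ne e$, $x=E(g)$ and $a\in\operatorname{supp}x$. It suffices to show that $a=g$. Put $h_k=s_kgs_k^{-1}$ and $w_k=xE(h_k)=x\,s_kxs_k^{-1}$. Then

$$\widehat{w_k}(ah_k)=\sum_{b\in\Gamma}f_k(b)\,\hat x(b),\qquad\text{where } f_k(b)=\hat x(a\,s_kgb^{-1}s_k^{-1}).$$

For $b\ne g$, the elements $s_kgb^{-1}s_k^{-1}$ eventually leave every finite set. Hence $f_k\to\hat x(a)\delta_g$ pointwise, and also weakly in $\ell^2\Gamma$, because $\|f_k\|_2=\|x\|_2$. By (2),

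$$\widehat{w_k}(ah_k)\longrightarrow\hat x(a)\,\hat x(g)\ne0 .$$

Now $\|w_k\|_2\le1$, and $w_k$ commutes with $gh_k$ by Lemma 1. So, for large $k$, the orbit of $ah_k$ under conjugation by $gh_k$ has size bounded independently of $k$. Hence there is a single $m\ge1$ such that $(gh_k)^m$ commutes with $ah_k$, and therefore with $ag^{-1}$, for all large $k$.

By the choice of $(s_k)$, the element $ag^{-1}\in\Gamma$ commutes with $(gtgt^{-1})^m$ in $\Gamma*\langle t\rangle$. Comparing the last letters of the two products in reduced form gives $a=g$. ∎
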